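\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\title{The Degree of a Noether Normalization over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Z[\x]=\Z[x_0,\ldots,x_r]$, and let $X\subset\PP^r_\Z$ be a closed subscheme whose fibers over $\Spec\Z$ all have dimension $n$. A \emph{Noether normalization} of $X$ of degree $d\ge1$ is a list of forms $f_0,\ldots,f_n\in\Z[\x]$ of degree $d$ with no common zero on $X$. Such a list defines a finite surjective morphism $X\to\PP^n_\Z$. Write $d(X)$ for the least possible degree.

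Over an infinite field one can take general linear forms. Over $\Z$, the $n+1$ forms must miss a scheme of dimension $n+1$, and even their existence is a theorem. It is due to Green \cite{gre} for curves, and in general to Chinburg, Moret-Bailly, Pappas and Taylor \cite{cmpt} and to Gabber, Liu and Lorenzini \cite{gll}. Bruce and Erman \cite{be} gave another proof: they first choose $n$ forms which cut $X$ down to a scheme finite over $\Z$, and then obtain the last form because the Picard group of that scheme is torsion. None of these papers bounds $d(X)$. Bruce and Erman found explicit bounds over finite fields, and posed the problem of making the theorem effective over $\Z$. They noted that this calls for control of the heights of the first $n$ forms, and of the resulting class groups.

We solve this problem, following their two steps. Suppose that $X$ is cut out by forms of degree at most $D\ge2$, whose coefficients are at most $H\ge1$ in absolute value, and let $c=r-n\ge1$. How fast can $d(X)$ grow with $H$? The growth turns out to be polynomial, and it is governed by the exponent
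$$\theta=\binom{c+1}{2}(D-1)D^{c-1}.$$
If each fiber $X_{\F_p}$ can be cut to a finite set by $n$ linear forms over $\F_p$, then $d(X)\ll H^{\theta+\eps}$. For every $n$, $c$ and $D$, no smaller exponent will do. The hypothesis only concerns the primes with $p^2\le D^c$, and it always holds when $n=0$, or when $X$ is a hypersurface of degree at most $6$. For arbitrary $X$ we prove the same bound with $\theta$ multiplied by $O_n((c\log D)^n)$, and also with an exponent $D^{O(c)}$ which is independent of $n$. We do not know whether any loss is necessary here.

In \S2, we find small integer points at which given polynomials take coprime values. In \S3, we use them to choose the first $n$ forms, with degrees independent of $H$ and coefficients $\ll H^\eps$. In \S4, we bound the discriminant of any reduced horizontal curve inside an arithmetic complete intersection, which may be nonreduced and may have vertical components. The upper bounds for $d(X)$ follow. In \S5, we show that arrangements of linear spaces attain the exponent $\theta$.

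Throughout, $\eps>0$ is arbitrary. Constants implied by $\ll$ may depend on $\eps$, on numbers of variables and of polynomials, and on degrees, but never on the sizes of coefficients. All constants in the upper bounds can be computed.

\section{Coprime Values}

Coprime polynomials take coprime values unless some prime forbids it; Ekedahl \cite{eke} and Poonen \cite{poo03} computed the density of the points where this happens. We need one such point which is small compared with the coefficients. We choose its coordinates one at a time, using the sieve of Eratosthenes.

\begin{lemma}\label{sieve}
Let $e,R\ge1$ be integers. For each prime $p\mid R$, let $\Omega_p$ be a proper subset of $\F_p$ with at most $e$ elements, and let $\Sigma$ be a set of at most $e^2$ integers. Then there is a positive integer $\lambda\notin\Sigma$ whose residue avoids $\Omega_p$ for each $p\mid R$, with $\lambda\ll R^\eps$. The constant depends only on $e$ and $\eps$.
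\end{lemma}

\begin{proof}
Let $\omega$ be the number of primes dividing $R$. By inclusion and exclusion, the number of integers in $[1,Y]$ avoiding every $\Omega_p$ is at least
$$Y\prod_{p\mid R}\Bigl(1-\frac{|\Omega_p|}{p}\Bigr)-\prod_{p\mid R}(1+|\Omega_p|)\ \ge\ Y(e+1)^{-\omega}-(e+1)^{\omega},$$
because $p\ge|\Omega_p|+1$. This exceeds $e^2$ for $Y=(e^2+2)(e+1)^{2\omega}$. Finally, $C^\omega\ll R^\eps$ for any fixed $C$.
\end{proof}

\begin{prop}\label{coprime}
Let $\Phi_1,\ldots,\Phi_k\in\Z[y_1,\ldots,y_N]$ have degrees at most $e\ge1$, and coefficients at most $T\ge1$ in absolute value. Suppose that

(a) their common zero set in $\Qbar^N$ is empty or has codimension at least $2$;

(b) for each prime $p$, some point of $\F_p^N$ is not a common zero.

\noindent Then $\gcd(\Phi_1(y),\ldots,\Phi_k(y))=1$ for some $y\in\Z^N$ with coordinates $\ll T^\eps$.
\end{prop}

\begin{proof}
We use induction on $N$. For $N=0$ the conclusion is (b). For $N\ge1$, it suffices to find an integer $\lambda\ll T^\eps$ such that (a) and (b) survive the substitution $y_1=\lambda$, since the new coefficients are then $\ll T^{1+e\eps}$.

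Expand the $\Phi_j$ as polynomials in $y_2,\ldots,y_N$, and let $g_1,\ldots,g_s\in\Z[y_1]$ be all their nonzero coefficients. By (a), the $g_i$ have no common root in $\Qbar$. The ideal they generate contains a positive integer $R\ll T^{2e}$. This is clear if $g_1$ is constant. Otherwise $g=\sum_{i\ge2}\mu^ig_i$ shares no root with $g_1$ for some integer $\mu\ll1$, and we take the resultant of $g_1$ and $g$, up to sign.

For $p\le e$, let $\Omega_p$ be the set of residues $\lambda$ such that every $\Phi_j$ vanishes on $\{\lambda\}\times\F_p^{N-1}$. For $p>e$, let $\Omega_p$ be the set of common roots of the $g_i$ in $\F_p$; this is empty unless $p\mid R$. By (b), each $\Omega_p$ is a proper subset of $\F_p$ with at most $e$ elements. If $\lambda$ avoids every $\Omega_p$, then (b) survives, because for $p>e$ a nonzero polynomial of degree at most $e$ over $\F_p$ takes a nonzero value.

Condition (a) survives unless the hyperplane $y_1=\lambda$ contains a codimension $2$ component of the zero set. By B\'ezout's theorem there are at most $e^2$ such components, and each excludes at most one $\lambda$. Now apply Lemma~\ref{sieve} to the integer $e!\,R$.
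\end{proof}

\section{Parameters}

Let $X$, $D$, $H$ and $c$ be as in \S1. After multiplying by monomials, we can assume that the equations of $X$ all have degree exactly $D$. They generate a lattice of rank $s\le\binom{r+D}{r}$. If $v_1,\ldots,v_s$ are linearly independent equations, this lattice has a basis of the form $\sum_{j\le i}a_{ij}v_j$ with $0\le a_{ij}\le1$. Thus
$$X=V(F_1,\ldots,F_s),$$
where $s\ll1$, and each $F_i$ is a form of degree $D$ with coefficients $\ll H$.

We shall repeatedly enclose sections of $X$ in complete intersections.

\begin{lemma}\label{ci}
Let $k$ be an algebraically closed field, and let $0\le m\le n$. Let $f$ be a list of $n-m$ forms over $k$, whose degrees are positive and have product $E$. Suppose that $Y=X_k\cap V(f)$ has dimension at most $m$. Then there are linear combinations $G_1,\ldots,G_c$ of the $F_i$ such that $V(f,G_1,\ldots,G_c)$ has dimension $m$. In particular, $Y$ has at most $D^cE$ irreducible components of dimension $m$. In characteristic zero, the combinations can be formed with integer multipliers $\ll1$.
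\end{lemma}

\begin{proof}
Each component of $V(f)$ has dimension at least $m+c$. Equality holds, since a larger component would meet $X_k$ in dimension greater than $m$. Suppose that $j\le c$, and that $V(f,G_1,\ldots,G_{j-1})$ has pure dimension $m+c-j+1$. It has at most $D^cE$ components, and none lies in $X_k$, as their dimension exceeds $m$. On each of them $\sum_i\mu^iF_i$ vanishes for at most $s$ values of $\mu\in k$. Any other value of $\mu$ gives a suitable $G_j$. The count of components follows from B\'ezout's theorem.
\end{proof}

Call a list of positive integers $\mathbf e=(e_1,\ldots,e_n)$ \emph{admissible at $p$} if there are forms over $\F_p$ of degrees $e_1,\ldots,e_n$ which cut $X_{\F_p}$ to a finite set. Call it \emph{admissible} if this holds at every prime. For $n=0$, the empty list is admissible. The next criterion comes from a count like the one used in \cite{be}.

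\begin{lemma}\label{count}
If $p^{1+me_m}>D^c\,e_{m+1}\cdots e_n$ for $1\le m\le n$, then $\mathbf e$ is admissible at $p$.
\end{lemma}

\begin{proof}
Choose the forms in the order $f_n,\ldots,f_1$. Suppose that $f_n,\ldots,f_{m+1}$ cut $X_{\F_p}$ to dimension $m$. By Lemma~\ref{ci}, the result has at most $D^ce_{m+1}\cdots e_n$ geometric components of dimension $m$. Each admits a finite linear projection onto $\PP^m$, so vanishing on it imposes at least $\binom{m+e_m}{m}\ge1+me_m$ conditions on forms of degree $e_m$. The proportion of forms over $\F_p$ which vanish on some such component is therefore less than $1$.
\end{proof}

\begin{corollary}\label{lists}
(a) The list $(1,\ldots,1)$ is admissible at every $p$ with $p^2>D^c$.

(b) The list $(e,\ldots,e)$ is admissible for some $e=O_n(c\log D)$.

(c) Some admissible list has $e_1\cdots e_n\le(2D^c)^5$.

\noindent The lists in (b) and (c) depend only on $n$, $c$ and $D$.
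\end{corollary}

\begin{proof}
Part (a) is immediate, and for (b) it is enough that $2^{e+1}>D^ce^{n-1}$. For (c), let $b=\lceil\log_2D^c\rceil$. Put $e_m=1$ for $m\ge b$, and $e_m=\lceil6b/m\rceil\le7b/m$ for $m<b$. Then
$$e_1\cdots e_n\le7^b\,b^b/b!<21^b<2^{5b}\le(2D^c)^5.$$
For $m\ge b$ we have $2^{1+m}>D^c$, and for $m<b$ we have $2^{me_m}\ge2^{6b}>D^ce_1\cdots e_n$. So Lemma~\ref{count} applies at every prime.
\end{proof}

\begin{example}\label{hyp}
Let $X=V(F)$ be a hypersurface of degree $D$, with $n\ge1$. Then $(1,\ldots,1)$ fails to be admissible at $p$ exactly when $F$ vanishes on every line defined over $\F_p$. This cannot happen if $D\le p^2+p$. Indeed, a rational linear space of dimension at least $2$ contains more than $p^2+p$ rational hyperplanes, so by induction $F$ would vanish on every rational linear space, including $\PP^r_{\F_p}$. Thus $(1,\ldots,1)$ is admissible whenever $D\le6$. It is not admissible for a plane curve which reduces modulo $2$ to the union of all seven rational lines.
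\end{example}

An admissible list can be realized at all primes at once, by forms with very small coefficients.

\begin{prop}\label{cut}
Let $\mathbf e$ be admissible. There are forms $f_1,\ldots,f_n\in\Z[\x]$ of degrees $e_1,\ldots,e_n$, with coefficients $\ll H^\eps$, such that $X\cap V(f_1,\ldots,f_n)$ is finite over $\Z$.
\end{prop}

\begin{proof}
We first find equations for the bad choices. Let $a$, $y$ and $v$ be lists of indeterminates, serving as the coefficients of $s$ forms of degree $D$, of $n$ forms of degrees $e_1,\ldots,e_n$, and of one linear form. Let $A=\Z[a,y,v]$, and let $I\subset A[\x]$ be generated by all these forms. Take a Gr\"obner basis of $I$ over $A$, and let $J_i\subset A$ be generated by the leading coefficients of those elements whose leading monomial is a power of $x_i$. By Bayer, Galligo and Stillman (\cite{bgs}, Prop.\ 5.3), for a prime $\mathfrak p\subset A$, the algebra $(A[\x]/I)_{\mathfrak p}$ is finite over $A_{\mathfrak p}$ if and only if $\mathfrak p$ contains no $J_i$. Since $I$ is homogeneous, Nakayama's lemma shows that this finiteness means that the fiber over $\mathfrak p$ has no projective point. So $J=J_0\cdots J_r$ cuts out the locus where the forms have a common projective zero.

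Expand generators of $J$ as polynomials in $v$, and let $\Phi_1,\ldots,\Phi_k\in\Z[a,y]$ be their coefficients. A projective set has positive dimension if and only if it meets every hyperplane. Hence, over any algebraically closed field, the $\Phi_j$ vanish exactly where the first $s+n$ forms have infinitely many common zeros. These polynomials depend only on $r$, $s$, $D$ and $\mathbf e$.

Substitute the coefficients of $F_1,\ldots,F_s$ for $a$. We get polynomials in $y$ with coefficients $\ll H^{O(1)}$, and we check the hypotheses of Proposition~\ref{coprime}. Condition (b) is admissibility. For (a), let $B_j$ be the closed set of lists $(f_1,\ldots,f_j)$ over $\Qbar$ which cut $X_{\Qbar}$ in dimension greater than $n-j$. Then $B_0$ is empty. Over a point outside $B_{j-1}$, with $j\le n$, the fiber of $B_j$ consists of the forms vanishing on one of finitely many varieties of positive dimension, so it has codimension at least $2$. By induction, so does $B_n$.

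Proposition~\ref{coprime} now gives forms with coefficients $\ll H^\eps$ which cut every fiber of $X$ to a finite set. A projective morphism with finite fibers is finite.
\end{proof}

\section{Discriminants}

It remains to find a form which vanishes nowhere on the finite scheme just constructed. Its degree will be controlled by a Picard group, and so by a discriminant. The discriminant of the defining equations may well be zero, so we estimate the discriminant of the reduced scheme directly, by writing down small regular functions on it.

Through Proposition~\ref{disc}, let $G_1,\ldots,G_r\in\Z[\x]$ be forms of positive degrees $d_1,\ldots,d_r$, not all linear, with finitely many common zeros in $\PP^r(\Qbar)$. Let the coefficients of $G_i$ be at most $H_i\ge1$ in absolute value. Put
$$\kappa=d_1\cdots d_r,\qquad t=d_1+\cdots+d_r-r-1 .$$
Let $\Lambda$ be the lattice of linear maps $\Z[\x]_t\to\Z$ which vanish on $(G_1,\ldots,G_r)_t$. Lengths and covolumes are taken with the monomials, or their duals, as an orthonormal basis.

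The polynomials appearing in the next proof are essentially the multivariate subresultants of Chardin \cite{cha}; we derive the one property that we need.

\begin{lemma}\label{covol}
$\covol\Lambda\ll\prod_iH_i^{g_i}$, where $g_i=1+\kappa(t-d_i)/2d_i$.
\end{lemma}

\begin{proof}
In the affine space over $\Q$ of all lists of forms of degrees $d_1,\ldots,d_r$, let $U$ be the open set of regular sequences. The degree $t$ part of the ideal has constant dimension on $U$, and so defines a morphism from $U$ to a Grassmannian. Its Pl\"ucker coordinates are given by a vector $\mathbf p$ of coprime polynomials, which we take to have integer coefficients. Because affine space is factorial, $\mathbf p$ has no zero on $U$. Scaling the $i$th form does not change the ideal, so $\mathbf p$ is homogeneous in the coefficients of that form.

To find its degree, fix the $G_j$ with $j\ne i$. They define a complete intersection curve $\Gamma$ over $\Q$, of degree $\kappa/d_i$, with dualizing sheaf $\Oh_\Gamma(t-d_i)$. Its coordinate ring therefore has dimension $p_a(\Gamma)=g_i$ in degree $t-d_i$. The forms of degree $d_i$ which vanish on some component of $\Gamma$ make up finitely many subspaces of codimension at least $2$, so there is a pencil $\alpha G'+\beta G''$ which avoids them. Every member of this pencil is a nonzerodivisor on the coordinate ring. Along the pencil, the degree $t$ part of the ideal thus has a basis consisting of some fixed vectors, together with $g_i$ vectors linear in $(\alpha,\beta)$. Hence $\mathbf p$ has degree $g_i$ in the $i$th form.

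Now $\Lambda$ has the same covolume as its orthogonal lattice, namely the length of a primitive integer Pl\"ucker vector. This is at most the length of the nonzero integer vector $\mathbf p(G_1,\ldots,G_r)$.
\end{proof}

\begin{prop}\label{disc}
Let $\Spec B$ be a nonempty reduced closed subscheme of $W=V(G_1,\ldots,G_r)\subset\PP^r_\Z$, finite and flat over $\Z$. Then
$$|\disc B|^{1/2}\ll\prod_{i=1}^rH_i^{\,\kappa(t+d_i)/2d_i}.$$
\end{prop}

\begin{proof}
Let $(K_\bullet,\partial)$ be the Koszul complex of $G_1,\ldots,G_r$ on $\PP^r_\Z$. Thus $K_k$ is the sum of the sheaves $\Oh(-\sum_{i\in S}d_i)$ over the $k$-element subsets $S$ of $\{1,\ldots,r\}$. Let $(C^\bullet(K_k),\delta)$ be the alternating \v Cech complex for the standard affine cover. We have $H^q(K_k)=0$ for $0<q<r$. The group $H^r(K_r)$ is dual to $\Z[\x]_t$, with basis the Laurent monomials of degree $-\sum d_i$ whose exponents are all negative. Under this duality, the kernel of $H^r(K_r)\to H^r(K_{r-1})$ is $\Lambda$.

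Given $\phi\in\Lambda$, let $z_r\in C^r(K_r)$ be its expression in these Laurent monomials. We solve successively
$$\delta z_{k-1}=\partial z_k,\qquad z_{k-1}\in C^{k-1}(K_{k-1}),\qquad k=r,\ldots,1 .$$
This is possible for $k=r$ because $\phi\in\Lambda$. It is possible for $0<k<r$ because $\partial z_k$ is a \v Cech cocycle and $H^k(K_{k-1})=0$.

The \v Cech complex of a line bundle is a direct sum, indexed by Laurent monomials, of complexes of finite free $\Z$-modules, and only finitely many different complexes occur. So each equation can be solved without introducing new monomials, and with coefficients enlarged by at most a bounded factor. By descending induction, the component of $z_k$ indexed by $S$ involves only monomials with bounded exponents, and has coefficients $\ll|\phi|\prod_{i\notin S}H_i$.

The cochain $z_0$ consists of polynomials $b_j\in\Z[x_0/x_j,\ldots,x_r/x_j]$, for $0\le j\le r$. Since $\delta z_0=\partial z_1$, they glue to a regular function $\beta_\phi$ on $W$. At a complex point of $W$, evaluate it using a chart for which $|x_j|$ is largest. This gives
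\begin{equation}\label{small}
|\beta_\phi|\ll|\phi|\,H_1\cdots H_r\quad\text{on } W(\mathbf C).
\end{equation}

Over $\Q$ the Koszul complex resolves $\Oh_W$. So $H^0(W_\Q,\Oh)$, which has dimension $\kappa$, is the degree zero cohomology of the total complex of $C^\bullet(K_\bullet)\otimes\Q$. Taking the class of the component in $C^r(K_r)$ defines a map $H^0(W_\Q,\Oh)\to\Lambda\otimes\Q$, which sends $\beta_\phi$ to $\pm\phi$. Its kernel consists of the constants, because $H^k(K_k)=0$ for $0<k<r$. Hence $\Lambda$ has rank $\kappa-1$, and any independent $\phi_1,\ldots,\phi_{\kappa-1}\in\Lambda$ give a basis $1,\beta_{\phi_1},\ldots,\beta_{\phi_{\kappa-1}}$ of $H^0(W_\Q,\Oh)$.

By Minkowski's second theorem, we can choose the $\phi_j$ with $\prod|\phi_j|\ll\covol\Lambda$. Each $|\phi_j|$ is at least $1$. The restrictions of our basis lie in $B$ and span $B\otimes\Q$, so some subset of them containing $1$ is a basis of $B\otimes\Q$. Then $|\disc B|^{1/2}$ is at most the absolute value of the determinant of the values of this subset at the complex points of $\Spec B$. By (\ref{small}) and Lemma~\ref{covol},
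$$|\disc B|^{1/2}\ll(H_1\cdots H_r)^{\kappa-1}\covol\Lambda\ll\prod_iH_i^{\,\kappa-1+g_i},$$
and $\kappa-1+g_i=\kappa(t+d_i)/2d_i$.
\end{proof}

\begin{example}
Let $r=1$, let $G_1=\sum_ja_jx_1^{D-j}x_0^j$, and let $\xi=x_1/x_0$. The functions constructed above can be taken to be
$$a_0\xi^k+\cdots+a_{k-1}\xi=-(a_k+a_{k+1}\xi^{-1}+\cdots+a_D\xi^{k-D}),\qquad 1\le k\le D-1 .$$
One side is $\ll H_1$ where $|\xi|\le1$, and the other is $\ll H_1$ where $|\xi|\ge1$. Together with $1$, they form the basis of Birch and Merriman \cite{bm} for the ring of a binary form, which Wood \cite{woo} identified with the ring of functions on its zero scheme.
\end{example}

We also need the usual class number estimate, for orders which need not be maximal or domains.

\begin{lemma}\label{pic}
Let $B$ be a reduced ring, free of rank $\nu$ over $\Z$. Then $|\Pic B|\ll|\disc B|^{1/2+\eps}$, with a constant depending only on $\nu$ and $\eps$.
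\end{lemma}

\begin{proof}
Let $B'$ be the normalization of $B$, and let $\iota=[B':B]$, so that $\disc B=\iota^2\disc B'$. By Minkowski's bound, each ideal class of $B'$ contains an ideal of norm at most $|\disc B'|^{1/2}$. There are $\ll k^\eps$ ideals of norm $k$. Hence $|\Pic B'|\ll|\disc B'|^{1/2+\eps}$.

Write $B_p=B\otimes\Z_p$. A class in the kernel of $\Pic B\to\Pic B'$ is represented by an invertible fractional ideal $L$ with $LB'=B'$. Such an $L$ is determined by the cosets of its local generators in $(B'_p)^*/B_p^*$, for $p\mid\iota$. The ring $B_p$ has at most $\nu$ maximal ideals, so its units occupy at least a fraction $2^{-\nu}$ of its Haar measure. Therefore $[(B'_p)^*:B_p^*]\le2^\nu[B'_p:B_p]$, and the kernel has order $\ll\iota^{1+\eps}$.
\end{proof}

We return to $X$. For a list $\mathbf e$, define
$$\theta(\mathbf e)=\frac{cD^{c-1}}{2}\;e_1\cdots e_n\,\Bigl((c+1)(D-1)+\sum_i(e_i-1)\Bigr).$$
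Note that $\theta(1,\ldots,1)=\theta$.

\begin{thm}\label{upper}
Let $X\subset\PP^{n+c}_\Z$ be cut out by forms of degree at most $D$, with coefficients at most $H$ in absolute value, and let all its fibers have dimension $n$. If $\mathbf e$ is admissible for $X$, then
$$d(X)\le C\,H^{\theta(\mathbf e)+\eps},$$
where $C$ depends only on $n$, $c$, $D$, $\mathbf e$ and $\eps$.
\end{thm}

\begin{proof}
Choose $f_1,\ldots,f_n$ by Proposition~\ref{cut}, and let $Z$ be $X\cap V(f_1,\ldots,f_n)$ with its reduced structure. Then $Z$ is the disjoint union of finitely many closed points and of a nonempty scheme $\Spec B$ which is finite and flat over $\Z$.

By Lemma~\ref{ci}, there are forms $G_1,\ldots,G_c$ of degree $D$ in the ideal of $X$, with coefficients $\ll H$, which together with the $f_i$ have finitely many zeros over $\Qbar$. For these $r$ forms,
$$\kappa=D^ce_1\cdots e_n,\qquad t+D=(c+1)(D-1)+\sum_i(e_i-1).$$
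The $f_i$ have coefficients $\ll H^\eps$. So Proposition~\ref{disc} and Lemma~\ref{pic} give
$$h=|\Pic Z|=|\Pic B|\ll H^{\theta(\mathbf e)+O(\eps)}.$$

Let $d=2\kappa h$. Then $\Oh_Z(d)$ has a section which vanishes nowhere, and we claim that it lifts to a form $f_0\in\Z[\x]_d$. By Lemma~\ref{ci}, the rank of $B$ is at most $\kappa$, and so is the total degree of the isolated points of $Z$ over any prime $p$. Hence $Z_{\F_p}$ has length at most $2\kappa\le d$. Over a field, forms of degree $d$ restrict onto all sections of $\Oh(d)$ on any finite subscheme of length at most $d+1$ (\cite{poo04}, Lemma 2.1). Since $Z$ is affine, it follows that the cokernel of $\Z[\x]_d\to H^0(Z,\Oh(d))$ vanishes modulo every prime. Being finitely generated, it is zero.

Each $e_i$ divides $d$, and $f_0,f_1^{d/e_1},\ldots,f_n^{d/e_n}$ is a Noether normalization of degree $d$.
\end{proof}

\begin{corollary}\label{main}
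Let $X$ be as in Theorem~\ref{upper}. With constants depending only on $n$, $c$, $D$ and $\eps$:

(a) if $(1,\ldots,1)$ is admissible at each $p$ with $p^2\le D^c$, then $d(X)\ll H^{\theta+\eps}$;

(b) in all cases $d(X)\ll H^{\gamma\theta+\eps}$, where $\gamma$ depends only on $n$, $c$ and $D$, and satisfies both $\gamma=O_n((c\log D)^n)$ and $\gamma\le(2D^c)^{10}$.
\end{corollary}

\begin{proof}
Use the lists of Corollary~\ref{lists}. For the first estimate of $\gamma$, note that $c\log D\le(c+1)(D-1)$. For the second, note that $\theta(\mathbf e)\le(e_1\cdots e_n)^2\theta$, because $\sum(e_i-1)\le e_1\cdots e_n-1$.
\end{proof}

\section{Arrangements}

Two linear spaces which coincide modulo an integer $m$ impose a divisibility condition on the degree of any Noether normalization of their union. We shall impose many nearly coprime conditions of this kind at once.

For a primitive vector $P\in\Z^{c+1}$, let $\Pi_P\subset\PP^{c+n}_\Z$ be the image of the linear embedding
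$$(s:y_1:\cdots:y_n)\mapsto(sP:y_1:\cdots:y_n).$$

\begin{lemma}\label{obstruct}
Let $P,P'\in\Z^{c+1}$ be primitive, with $P'\equiv uP\pmod m$. If $\Pi_P\cup\Pi_{P'}$ has a Noether normalization of degree $d$, then $u^{d^{n+1}}\equiv\pm1\pmod m$.
\end{lemma}

\begin{proof}
Restricting to $\Pi_P$ and to $\Pi_{P'}$ gives two lists of $n+1$ forms in $s,y_1,\ldots,y_n$. Neither has a common zero in any characteristic, so both have resultant $\pm1$. Modulo $m$, the second list comes from the first by the substitution $s\mapsto us$. A linear substitution multiplies the resultant by the $d^{n+1}$th power of its determinant; see \cite{jou}.
\end{proof}

\begin{example}
Let $X=V(x_1(mx_0-ux_1))\subset\PP^1_\Z$, where $m$ is a prime and $0<u<m$ is a primitive root. Here $P=(1,0)$ and $P'=(u,m)$, so $d(X)\ge(m-1)/2$. Thus $\theta=1$ is the right exponent for binary quadratic forms.
\end{example}

In a large arrangement we cannot prescribe all the moduli, so we choose the arrangement at random. Write $\rad(k)$ for the product of the primes dividing $k$, write $\ord_mu$ for the order of $u$ in $(\Z/m)^*$, and let $\varphi$ be Euler's function. The estimates in the next lemma are of a standard kind; compare Erd\H os, Pomerance and Schmutz \cite{eps}.

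\begin{lemma}\label{orders}
Fix $\eps>0$, and let $M\to\infty$.

(a) Uniformly in $1\le q\le M$, all but $o(M)$ of the integers $1\le m\le M$ satisfy $\gcd(\rad\varphi(m),q)\le M^\eps$.

(b) All but $o(M^2)$ of the pairs $(m,u)$, with $1\le m\le M$ and $u\in(\Z/m)^*$, satisfy $\rad(\ord_mu)\ge M^{1-\eps}$.
\end{lemma}

\begin{proof}
Let $L=\log\log M$, and let $\ell$ and $p$ denote primes. The Brun--Titchmarsh inequality $\pi(x;k,1)\le2x/(\varphi(k)\log(x/k))$, valid for $x>k$ \cite{mv}, gives by partial summation
$$\sum_{p\le M,\ p\equiv1\ (k)}\frac1p\ll\frac{L}{\varphi(k)}.$$
Choose $m\le M$ uniformly, so that $j\mid m$ has probability at most $1/j$. For the $\ell$-adic valuation we have $v_\ell(\varphi(m))\le v_\ell(m)+\sum_{p\mid m}v_\ell(p-1)$. Hence the mean of $v_\ell(\varphi(m))$ is $\ll L/\ell$. Also, for any $q\le M$,
\begin{equation}\label{mertens}
\sum_{\ell\mid q}\frac{\log\ell}{\ell}\le\sum_{\ell\le\log M}\frac{\log\ell}{\ell}+\frac{\log q}{\log M}\ll L .
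\end{equation}
So $\log\gcd(\rad\varphi(m),q)$ has mean $\ll L^2$, and Markov's inequality gives (a).

If $\ell^2\mid\varphi(m)$, then $m$ is divisible by $\ell^2$, or by a prime $\equiv1\pmod{\ell^2}$, or by two distinct primes $\equiv1\pmod\ell$. This has probability $\ll L^2/\ell^2$. So with probability $1-o(1)$, it happens for no $\ell>\log M$. The logarithm of the part of $\varphi(m)$ composed of primes $\ell\le\log M$ has mean $\ll L^2$. Since $\varphi(m)=m^{1-o(1)}$, we conclude that $\rad\varphi(m)\ge M^{1-\eps/2}$ for all but $o(M)$ values of $m$.

Finally, fix $m$ and choose $u$ uniformly. A prime $\ell\mid\varphi(m)$ fails to divide $\ord_mu$ with probability at most $1/\ell$. By (\ref{mertens}), the logarithm of $\rad\varphi(m)/\rad(\ord_mu)$ has mean $\ll L$. Markov's inequality gives (b).
\end{proof}

Our moduli will be determinants. The following lemma shows that they are spread out well enough for Lemma~\ref{orders} to apply.

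\begin{lemma}\label{spread}
Choose a square matrix of size $c+1$ with independent uniform entries in $\{0,\ldots,T-1\}$. Let its rows be $w_1,\ldots,w_{c-1},v,v'$, and let $\Delta$ be the absolute value of its determinant, so that $\Delta\le M=(c+1)!\,T^{c+1}$. Let $\eta>0$.

(a) $\limsup_{T\to\infty}\operatorname{Prob}(\Delta<\eta M)$ tends to $0$ with $\eta$.

(b) Let $m\ge1$ and $u\in\Z/m$. The probability that $\Delta=m$, and that $v'-uv$ lies in the span of the $w_j$ modulo $m$, is $\ll m^{-2}$.

(c) Single out any $c$ of the rows. Outside a set of values of these rows having probability $\ll\eta$, the conditional probability that $\Delta=m$ is $\ll1/(\eta M)$, for every $m\ge1$.
\end{lemma}

\begin{proof}
Part (a) follows by rescaling, because the real singular matrices have measure zero. For the rest we use the following count. If a lattice of rank $k$ and covolume $V$ contains $k$ independent vectors of length $\ll T$, then it has a fundamental domain of diameter $\ll T$. It therefore has $\ll T^k/V$ points in any ball of radius $\ll T$.

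For (b), fix $\alpha\in(\Z/m)^{c-1}$. The condition $v'\equiv uv+\sum\alpha_jw_j$ puts every column in a fixed sublattice of $\Z^{c+1}$ of index $m$. If some nonsingular matrix satisfies it, the count applies, and shows that $\ll(T^{c+1}/m)^{c+1}$ matrices do. Summing over $\alpha$ gives $\ll T^{(c+1)^2}/m^2$ matrices.

For (c), we may assume that the $c$ rows are independent, since otherwise $\Delta=0$. Let $P$ be a primitive vector orthogonal to them. The lattice $P^\perp$ has covolume $|P|$, so each $P$ arises from $\ll(T^c/|P|)^c$ choices of the rows. The sum of this quantity over $0<|P|<\eta T^c$ is $\ll\eta T^{c(c+1)}$. Thus $|P|\ge\eta T^c$ outside a set of probability $\ll\eta$. In that case, the equation $\Delta=m$ confines the remaining row to two cosets of $P^\perp$, and so to $\ll1/\eta$ of its $T^{c+1}$ values.
\end{proof}

\begin{thm}\label{lower}
Fix $n\ge0$, $c\ge1$, $D\ge2$ and $\eps>0$. For every sufficiently large $H$, there is a subscheme $X\subset\PP^{n+c}_\Z$, cut out by $c$ forms of degree $D$ with coefficients at most $H$ in absolute value, such that all fibers of $X$ have dimension $n$, the list $(1,\ldots,1)$ is admissible, and
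$$d(X)\ge H^{\theta-\eps}.$$
\end{thm}

\begin{proof}
Let $T=\lfloor H^{1/D}/(c+1)\rfloor$ and $M=(c+1)!\,T^{c+1}$. For $1\le i\le c$ and $1\le a\le D$, choose linear forms $\ell_{i,a}$ in $x_0,\ldots,x_c$, with independent uniform coefficients in $\{0,\ldots,T-1\}$. Let $X$ be cut out by the products $F_i=\prod_a\ell_{i,a}$. Their coefficients are at most $H$.

Let $\mathcal G$ be the event that, for all $a_1,\ldots,a_c$, the forms $\ell_{1,a_1},\ldots,\ell_{c,a_c}$ are independent modulo every prime. On $\mathcal G$, each fiber of $X$ is a union of linear spaces of dimension $n$, and $x_{c+1},\ldots,x_{c+n}$ cut it to a finite set.

We use the following theorem of Ekedahl \cite{eke}; see also \cite{poo03} and \cite{bd}, Thm.\ 1.5. If $Y\subset\mathbf A^N_\Z$ is closed and $Y_\Q$ has codimension at least $2$, then the integer points which avoid $Y$ modulo every prime have density $\prod_p(1-|Y(\F_p)|/p^N)$. Take for $Y$ the locus where one of our $c\times(c+1)$ matrices drops rank. It has codimension $2$. Each factor of the product is $1-O(p^{-2})$, and is positive, as the choice $\ell_{i,a}=x_i$ shows. So the probability of $\mathcal G$ tends to a positive limit.

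Call a set $\sigma$ of $c+1$ of the indices $(i,a)$ an \emph{edge} if every value of $i$ occurs in it. The number of edges is
$$k=c\binom D2D^{c-1}.$$
List the forms of an edge $\sigma$ as $w_1,\ldots,w_{c-1},v,v'$, where $v$ and $v'$ have the same first index. Let $m_\sigma$ be the absolute value of their determinant.

Suppose that $\mathcal G$ holds and $m_\sigma\ne0$. Then $w_1,\ldots,w_{c-1},v$ extend to a basis $w_1,\ldots,w_{c-1},v,z$ of the integral linear forms in $x_0,\ldots,x_c$, and we can choose the sign of $z$ so that
$$v'=\sum_j\alpha_jw_j+u_\sigma v+m_\sigma z .$$
Here $u_\sigma$ is prime to $m_\sigma$, by $\mathcal G$, and its class modulo $m_\sigma$ does not depend on $z$. In the coordinates $(w,v,z)$, let
$$P=(0,\ldots,0,0,1),\qquad P'=(0,\ldots,0,-m_\sigma,u_\sigma).$$
Then $X$ contains $\Pi_P$ and $\Pi_{P'}$, and $P'\equiv u_\sigma P\pmod{m_\sigma}$. By Lemma~\ref{obstruct},
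\begin{equation}\label{divides}
\rho_\sigma=\rad(\ord_{m_\sigma}u_\sigma)\quad\text{divides}\quad2\,d(X).
\end{equation}

We claim that on $\mathcal G$, apart from an event of probability $o(1)$, all $m_\sigma$ are nonzero and
\begin{equation}\label{typical}
\rho_\sigma\ge M^{1-\eps},\qquad\gcd(\rho_\sigma,\rho_\tau)\le M^\eps\qquad\text{for all edges $\sigma$ and all $\tau\ne\sigma$}.
\end{equation}
By Lemma~\ref{spread}(a), we can discard the cases where some $m_\sigma<\eta M$, at a cost which tends to $0$ with $\eta$. Each remaining value of $(m_\sigma,u_\sigma)$ has probability $\ll(\eta M)^{-2}$, by Lemma~\ref{spread}(b). By Lemma~\ref{orders}(b), only $o(M^2)$ values violate the first inequality.

For the second inequality, choose a form which belongs to $\sigma$ but not to $\tau$, and condition on all the other forms. This fixes $q=\varphi(m_\tau)$, a multiple of $\rho_\tau$. By Lemma~\ref{spread}(c), outside an event of probability $\ll\eta$, each nonzero value of $m_\sigma$ has conditional probability $\ll1/(\eta M)$. Since $\rho_\sigma$ divides $\rad\varphi(m_\sigma)$, Lemma~\ref{orders}(a) shows that only $o(M)$ values can violate the inequality. Letting $T\to\infty$ and then $\eta\to0$ proves the claim.

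So for large $H$, some choice of forms satisfies both $\mathcal G$ and (\ref{typical}). For this choice, (\ref{divides}) gives
$$2\,d(X)\ \ge\ \operatorname{lcm}_\sigma\rho_\sigma\ \ge\ \frac{\prod_\sigma\rho_\sigma}{\prod_{\{\sigma,\tau\}}\gcd(\rho_\sigma,\rho_\tau)}\ \ge\ M^{k-k^2\eps}.$$
Finally, $M\gg H^{(c+1)/D}$ and $k(c+1)/D=\theta$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

Thus the exponent in Corollary~\ref{main}(a) is exact. In particular, by Example~\ref{hyp}, the largest value of $d(X)$ among hypersurfaces defined by primitive forms of degree $2\le D\le6$ is $H^{D-1+o(1)}$, in every dimension. The same holds for binary forms of every degree $D\ge2$.

The obstruction of Lemma~\ref{obstruct} compares two components of $X$. We do not know whether $d(X)$ must grow with $H$ at all when $n\ge1$ and the generic fiber is geometrically irreducible.

\begin{thebibliography}{[CMPT 17]}

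\bibitem[BGS 93]{bgs}
D. Bayer, A. Galligo and M. Stillman, Gr\"obner bases and extension of scalars, in {\em Computational Algebraic Geometry and Commutative Algebra (Cortona, 1991)}, Cambridge University Press, 1993, pp. 198--215.

\bibitem[BiMe 72]{bm}
B. J. Birch and J. R. Merriman, Finiteness theorems for binary forms with given discriminant, {\em Proc. London Math. Soc.} (3) {\bf 24}, 1972, pp. 385--394.

\bibitem[BoDe 21]{bd}
A. Bodin and P. D\`ebes, Coprime values of polynomials in several variables, arXiv:2105.13883.

\bibitem[BrEr 19]{be}
J. Bruce and D. Erman, A probabilistic approach to systems of parameters and Noether normalization, {\em Algebra Number Theory} {\bf 13}, 2019, pp. 2081--2102; arXiv:1604.01704.

\bibitem[Cha 95]{cha}
M. Chardin, Multivariate subresultants, {\em J. Pure Appl. Algebra} {\bf 101}, 1995, pp. 129--138.

\bibitem[CMPT 17]{cmpt}
T. Chinburg, L. Moret-Bailly, G. Pappas and M. J. Taylor, Finite morphisms to projective space and capacity theory, {\em J. Reine Angew. Math.} {\bf 727}, 2017, pp. 69--84.

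\bibitem[Eke 91]{eke}
T. Ekedahl, An infinite version of the Chinese remainder theorem, {\em Comment. Math. Univ. St. Paul.} {\bf 40}, 1991, pp. 53--59.

\bibitem[EPS 91]{eps}
P. Erd\H os, C. Pomerance and E. Schmutz, Carmichael's lambda function, {\em Acta Arith.} {\bf 58}, 1991, pp. 363--385.

\bibitem[GLL 15]{gll}
O. Gabber, Q. Liu and D. Lorenzini, Hypersurfaces in projective schemes and a moving lemma, {\em Duke Math. J.} {\bf 164}, 2015, pp. 1187--1270.

\bibitem[Gre 98]{gre}
B. Green, Geometric families of constant reductions and the Skolem property, {\em Trans. Amer. Math. Soc.} {\bf 350}, 1998, pp. 1379--1393.

\bibitem[Jou 91]{jou}
J.-P. Jouanolou, Le formalisme du r\'esultant, {\em Adv. Math.} {\bf 90}, 1991, pp. 117--263.

\bibitem[MoVa 73]{mv}
H. L. Montgomery and R. C. Vaughan, The large sieve, {\em Mathematika} {\bf 20}, 1973, pp. 119--134.

\bibitem[Poo 03]{poo03}
B. Poonen, Squarefree values of multivariable polynomials, {\em Duke Math. J.} {\bf 118}, 2003, pp. 353--373.

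\bibitem[Poo 04]{poo04}
B. Poonen, Bertini theorems over finite fields, {\em Ann. of Math.} (2) {\bf 160}, 2004, pp. 1099--1127.

\bibitem[Woo 11]{woo}
M. M. Wood, Rings and ideals parameterized by binary $n$-ic forms, {\em J. London Math. Soc.} (2) {\bf 83}, 2011, pp. 208--231.

\end{thebibliography}
\end{document}
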